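\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\A{\mathbb A}
\def\Mt{\widetilde M}\def\Qt{\widetilde Q}\def\ct{\widetilde\chi}
\def\vh{\widehat v}\def\T{\mathcal T}\def\F{\mathcal F}\def\K{\mathcal K}
\def\In{\mathrm{In}}\def\Out{\mathrm{Out}}\def\SS{\mathrm{SS}}

\begin{document}
\title{\bf Small resolutions and characteristic cycles\\ of generic Schubert singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a singularity of a Schubert variety for $GL_N$, or of an orbit closure of a Dynkin quiver. Fix the amounts by which the ranks drop at the singular point, and let the other parameters vary. Outside finitely many explicit hyperplanes, we prove that the characteristic cycle of the intersection complex is irreducible, that its stalks do not depend on the characteristic, and that the Kazhdan--Lusztig polynomial is given by a closed formula. These singularities often have no small resolution, and we use instead a smooth quiver moduli space equipped with a function. Outside finitely many further hyperplanes, we also describe all relative minimal models and all small resolutions.
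\end{abstract}

\section*{Introduction}

The singularities of Schubert varieties in grassmannians are very well behaved. Their Kazhdan--Lusztig polynomials have a closed formula \cite{LS}, their local intersection cohomology has no torsion, and their characteristic cycles are irreducible \cite{BFL}. All three facts can be proved with the $IH$-small resolutions of A.~Zelevinsky \cite{Ze}. N.~Perrin \cite{Pe} explained these resolutions by Mori theory. He showed that the relative minimal models of a minuscule Schubert variety come from the orders on the peaks of a quiver which respect their heights, and that they are all $IH$-small. They may be singular, and then their fibers no longer compute the Kazhdan--Lusztig polynomials.

For other Schubert varieties of type $A$, small resolutions or formulas of this kind are known in special families: vexillary permutations \cite{Las}, $321$-hexagon-avoiding permutations \cite{BW}, varieties of complexes \cite{FR}, and the families of \cite{Lar}. D.~Kazhdan and G.~Lusztig \cite{KL} conjectured that characteristic cycles are always irreducible in type $A$, and G.~Lusztig \cite{Lu} made the same conjecture for Dynkin quivers. M.~Kashiwara and Y.~Saito \cite{KSa} disproved both conjectures, and few families with irreducible characteristic cycles are known (see \cite{GJL}). Torsion also occurs, for very large primes \cite{Wi}.

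We prove in this article that the three properties nevertheless hold for generic singularities, in every partial flag variety of type $A$.

Fix a partial flag $E_\bullet$ in $\C^N$. The position of a second partial flag $F_\bullet$ is the matrix
$$x_{kl}=\dim\,(E_k\cap F_l)/(E_{k-1}\cap F_l+E_k\cap F_{l-1}).$$
The closure $X(x)$ of the set of flags in position $x$ is a Schubert variety, and all Schubert varieties for $GL_N$ have this form. Let $y$ be the position of a point of $X(x)$. The \emph{defect} $v_{kl}\geq0$ is the amount by which $\dim E_k\cap F_l$ increases from $x$ to $y$. For an integer matrix $n$ with $0\leq n\leq v$, set
$$\kappa(n)=\sum n_{kl}(x_{kl}-x_{k+1,l+1}),\qquad
c(n)=\sum n_{kl}(n_{k+1,l}+n_{k,l+1}+n_{k+1,l+1}),$$
and $T(n)=\sum n_{kl}^2-c(n)$. We call $(x,y)$ \emph{non-resonant} if
$$|\kappa(n)|\geq c(v)\quad\text{for all $0<n\leq v$ such that $T(n)\leq0$.}$$
For a fixed defect $v$, this holds for all $x$ outside finitely many affine hyperplanes. In a grassmannian it always holds, because $T$ is positive definite there. The coefficients of $\kappa$ are then the differences between the heights of adjacent peaks.

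\begin{theo}\label{A}
Let $(x,y)$ be non-resonant. Near the points in position $y$, the following statements hold.

(i) The characteristic cycle of the intersection complex of $X(x)$ is irreducible.

(ii) The local intersection Betti numbers of $X(x)$ are the same over every field of coefficients.

(iii) The Kazhdan--Lusztig polynomial of $(x,y)$ is given by the closed formula (\ref{formule}).

The same is true for the orbit closures of all Dynkin quivers, with non-resonance as in definition \ref{nr}.
\end{theo}

The transverse singularity of $X(x)$ at $y$ is a graded quiver variety $X$. To a stability condition $\theta$ we associate a moduli space $M_\theta\to X$ of representations of a quiver with relations. The conditions close to $\kappa$, which we call \emph{adapted}, generalise the orders on peaks of \cite{Ze} and \cite{Pe}. The space $M_\theta$ may be singular. Adding one arrow for each relation gives a smooth moduli space $\Mt_\theta$ with a function $f$, whose critical locus contains $M_\theta$. This pair does the work of a small resolution.

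\begin{theo}\label{B}
Let $X$ be non-resonant and $\theta$ adapted. The direct image of the vanishing cycles of $f$ on $\Mt_\theta$ is the intersection complex of $X$, up to shift. The morphism $M_\theta\to X$ is $IH$-small.
\end{theo}

After removing finitely many more hyperplanes, we obtain the analogue of Perrin's classification.

\begin{theo}\label{C}
Let $X$ be non-resonant, and assume that $y_{kl}>v_{kl}+v_{k-1,l-1}$ whenever the right hand side is not zero. The relative minimal models of $X$ are the $M_\theta$ with $\theta$ adapted, and they are all $IH$-small. The $IH$-small resolutions of $X$ are those $M_\theta$ which satisfy the criterion of proposition \ref{lisse}. In particular there is none if, for some $k$ and $l$,
$$v_{kl}\,v_{k+1,l+1}\neq0\quad\text{and}\quad x_{kl}<x_{k+1,l+1}>x_{k+2,l+2}.$$
\end{theo}

These results are local, and they do not classify all Schubert varieties with a small resolution. The theorems do not cover resonant pairs, which include the counterexamples of \cite{KSa} and \cite{Wi}, nor flag varieties of other types.

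Several ingredients come from earlier work. The graded tripled quiver with potential is used in \cite{VV} and \cite{Ne} to realise modules over quantum loop algebras. The form $\kappa$ is the attractor stability of Donaldson--Thomas theory (see \cite{MP}), and Y.~Toda \cite{To} interpreted wall-crossing for critical loci as a minimal model program. Lemma \ref{mur} is a one-sided version of the dimension estimates of \cite{MR} and \cite{Re2}. Section \ref{tiges} uses standard methods of dimensional reduction and wall-crossing (\cite{Re1}, \cite{BBS}, \cite{DM}). Testing sheaves on graded quiver varieties against a general linear form goes back to H.~Nakajima \cite{Na2}, and the first step of lemma \ref{crit} is an effective case of a saturation theorem of J.~Fei \cite{Fei}.

The article is organised as follows. Sections 1 and 2 recall graded quiver varieties and their relation to Schubert varieties. In section 3 we attach a complex to each stability condition, and show that the complex of an adapted condition is a direct summand of all the others. Section 4 computes its stalks. In section 5 we bound its characteristic variety by using a second stability condition, and prove theorems \ref{A} and \ref{B}. Section 6 contains the Mori theory and an example.

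\section{Notations}

We work over $\C$, and resolutions are projective. A projective birational morphism is \emph{$IH$-small} if, for all $k>0$, the locus of $k$-dimensional fibers has codimension greater than $2k$ in the target. We normalise the intersection complex $IC_X$ to be the constant sheaf in degree $0$ on the smooth locus.

\subsection{The quivers}

Let $\Delta$ be a simply laced Dynkin diagram. Consider the pairs $(i,a)$, where $i\in\Delta$ and the \emph{degree} $a$ is an integer. Divide them into \emph{vertices} and \emph{positions}, so that $(i,a)$ is of a different kind from $(i,a+1)$, and from $(j,a)$ if $j$ is adjacent to $i$. In the last case we write $(j,a)\sim(i,a)$. Set $(i,a)^\pm=(i,a\pm1)$.

Let $w=(w_p)$ be a finitely supported family of non-negative integers indexed by the positions. The quiver $Q$ has the above vertices and one more vertex $\infty$. It has an arrow $(i,a)\to(j,a-1)$ for each $j$ adjacent to $i$. For each position $p$, it has $w_p$ arrows $\infty\to p^-$ and $w_p$ arrows $p^+\to\infty$. A representation is written $x=(V,B,\alpha,\beta)$, with $\alpha_p:V_\infty^{w_p}\to V_{p^-}$ and $\beta_p:V_{p^+}\to V_\infty^{w_p}$. It is a \emph{module} if all the maps
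$$\mu_p=\alpha_p\beta_p+\sum_{z\sim p}B_{z\to p^-}B_{p^+\to z}\ :\ V_{p^+}\to V_{p^-}$$
vanish. The \emph{tripled quiver} $\Qt$ has in addition an arrow $\xi_p:p^-\to p^+$ for each position. Its representations are written $(x,\xi)$, and we set
$$f(x,\xi)=\sum_p{\rm tr}(\xi_p\mu_p).$$
We view representations of $Q$ as representations of $\Qt$ with $\xi=0$.

A representation is \emph{framed} if $V_\infty=\C$ and \emph{unframed} if $V_\infty=0$. The letters $n,u,v$ denote unframed dimension vectors, and $\vh$ is the framed vector corresponding to $v$. For an unframed module $N$, we denote by $N[2]$ the same module with all degrees raised by $2$.

For dimension vectors $a$ and $b$, framed or not, set $\rho(a,b)=\sum_pa_{p^+}b_{p^-}$ and
$$\chi(a,b)=\sum_za_zb_z-\sum_{z\to z'\text{ in }Q}a_zb_{z'}+\rho(a,b).$$
The Euler form of $\Qt$ is $\ct(a,b)=\chi(a,b)-\rho(a,b)-\rho(b,a)$. In particular $\chi$ and $\ct$ have the same antisymmetric part. We write $T(n)=\ct(n,n)=\sum n_z^2-c(n)$, so that $c(n)$ is the dimension of the space of representations of $\Qt$ of dimension $n$.

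Finally, set $m_p(v)=w_p+\sum_{z\sim p}v_z-v_{p^+}-v_{p^-}$. Then
\begin{equation}\label{euler}
\chi(\vh,n)=-\sum_zn_z\,m_{z^+}(v),\qquad\chi(n,\vh)=-\sum_zn_z\,m_{z^-}(v),
\end{equation}
and we define
$$\kappa_v(n)=\chi(\vh,n)-\chi(n,\vh)=\sum_zn_z\big(m_{z^-}(v)-m_{z^+}(v)\big).$$

\subsection{Stability conditions}

Fix $v$. A rational linear form $\theta$ on unframed dimension vectors is \emph{generic} if $\theta(n)\neq0$ for all $0<n\leq v$. It is \emph{adapted} if moreover $\theta(n)\kappa_v(n)\geq0$ for these $n$.

Let $\theta$ be generic, and consider unframed representations of $\Qt$ of dimension at most $v$. Let $\T_\theta$ be the class of those whose non-zero quotients all have $\theta<0$. Let $\F_\theta$ be the class of those whose non-zero subrepresentations all have $\theta>0$. By the Harder--Narasimhan filtration, each $V$ has a unique subrepresentation $V'\in\T_\theta$ with $V/V'\in\F_\theta$. A framed representation is \emph{$\theta$-stable} if its unframed subrepresentations lie in $\F_\theta$ and its unframed quotients lie in $\T_\theta$.

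In dimension $\vh$, this is stability in the sense of \cite{King}, once $\theta$ is extended by $\theta(\vh)=0$. For any $\theta$, let $\Mt_\theta$ be the moduli space of semistable representations of $\Qt$ of dimension $\vh$. Let $M_\theta=M_\theta(v,w)$ be the moduli scheme of semistable modules. There is a projective morphism $\pi_\theta:\Mt_\theta\to\Mt_0$ to the affine quotient, and it sends $M_\theta$ to $M_0$. For generic $\theta$, the group $G_v=\prod_{z\neq\infty}GL(V_z)$ acts freely on the stable points, so that $\Mt_\theta$ is smooth. We write $\theta=+$ when all the coefficients of $\theta$ are positive.

\section{Schubert varieties and quiver varieties}

Every oriented cycle of $Q$ passes through $\infty$. A point of $M_0(v,w)$ is therefore determined by the values of the paths from $\infty$ to $\infty$, and $M_0(u,w)\subset M_0(v,w)$ for $u\leq v$. Let $M^s(v,w)\subset M_0(v,w)$ be the open set of simple modules. The non-empty sets $M^s(u,w)$ with $u\leq v$ stratify $M_0(v,w)$.

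We use the following results of Nakajima (\cite{Na}, sections 3.3, 5.5 and 7.4; see also \cite{Na2}). His stability condition differs from $+$ by transposition.

\begin{theo}[Nakajima]\label{nak}
(i) The variety $M_+(v,w)$ is smooth, and connected if it is not empty.

(ii) Near a point of $M^s(u,w)$, the morphism $M_+(v,w)\to M_0(v,w)$ is analytically the product of a smooth germ with the morphism $M_+(v-u,m(u))\to M_0(v-u,m(u))$ near the origin. This identification respects the strata.

(iii) The integral homology of the fibers is torsion free and spanned by algebraic cycles.
\end{theo}

When $M^s(v,w)$ is not empty, we denote its closure by $X=X(v,w)$. It is a cone of dimension $d=1-\chi(\vh,\vh)$, and $M_+$ is a resolution of it.

\begin{defi}\label{nr}
The variety $X(v,w)$ is \emph{non-resonant} if $|\kappa_v(n)|\geq c(v)$ for all $0<n\leq v$ with $T(n)\leq0$.
\end{defi}

By \cite[section 9]{HL} (see also \cite{KeS}), the space of representations of a Dynkin quiver of given dimension is a variety $M_0$, and its orbits are the strata. The indecomposable representations correspond to positions and the Auslander--Reiten sequences to vertices. The number $m_p$ is the multiplicity of the indecomposable $p$. By theorem \ref{nak}(ii), the closure of the orbit with multiplicities $x$ has, along the orbit with multiplicities $y$, the transverse singularity
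$$X(v,w),\qquad\text{where $w=y$ and $m(v)=x$.}$$

A pair of flags is a representation with injective maps of the quiver $\bullet\to\cdots\to\bullet\leftarrow\cdots\leftarrow\bullet$. The indecomposables $I_{kl}$ with injective maps have the multiplicities $x_{kl}$ of the introduction. They are related by the Auslander--Reiten sequences
$$0\to I_{k+1,l+1}\to I_{k,l+1}\oplus I_{k+1,l}\to I_{kl}\to0 .$$
The coordinate of $v$ at this sequence is the defect $v_{kl}$. Thus $\kappa_v$, $c$ and $T$ are the forms of the introduction, up to a reversal of the degrees which does not change $X$. It is therefore enough to study $X(v,w)$.

\begin{lemm}\label{her}
Let $X(v,w)$ be non-resonant.

(i) Its slices $X(v-u,m(u))$ are non-resonant, and an adapted $\theta$ remains adapted for them.

(ii) We have $|\kappa_0(n)|+T(n)>0$ for all $0<n\leq v$.
\end{lemm}

\begin{proof}
Passing to a slice does not change $m(v)$ and does not increase $c(v)$. This gives (i). For (ii), we may assume $T(n)\leq0$. We have $\kappa_v(n)-\kappa_0(n)=\ct(v-n,n)-\ct(n,v-n)$, and the absolute value of this number is at most $c(v)-c(n)$. Hence $|\kappa_0(n)|\geq c(n)>-T(n)$.
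\end{proof}

\section{Vanishing cycles on the tripled quiver}

\subsection{The complexes $\K_\theta$}

A point $(x,\xi)$ is critical for $f$ if and only if $x$ is a module and $\xi$ annihilates the image of $d\mu_x$. The second condition reads
\begin{equation}\label{xi}
\xi B=-B\xi\ \text{ along each arrow},\qquad\xi\alpha=0,\qquad\beta\xi=0.
\end{equation}
Here we view $\xi$ as an endomorphism of degree $2$ of $V=\bigoplus_{z\neq\infty}V_z$. It is nilpotent.

Let $\C^*$ act by scaling $\xi$, so that $f$ has weight one. This action contracts $\Mt_0$ onto its fixed locus $A_0$, which is the affine quotient for $Q$. Denote the contraction by $p:\Mt_0\to A_0$ and set $g=p\pi_\theta$. The functions on $\Mt_0$ are generated by traces of cycles \cite{LP}. By (\ref{xi}), the trace of a cycle containing $\xi$ vanishes at a critical point. Hence $\pi_\theta$ maps the critical locus into $M_0\subset A_0$.

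Let $\phi_f$ be the vanishing cycle functor, normalised by the triangle $\phi_fF\to F|_{f=0}\to\psi_fF$. For generic $\theta$ and $r=\rho(v,v)$, we set
$$\K_\theta=\phi_f(R\pi_{\theta*}\Z)[2r]=R\pi_{\theta*}(\phi_f\Z)[2r].$$
This is a complex on $M_0$, and $\K_\theta[d]$ is self-dual because $\dim\Mt_\theta=d+2r$. With rational coefficients we add the Tate twist $(r)$ and view it as a complex of mixed Hodge modules \cite{Sa}.

\begin{lemm}\label{plus}
The restriction of $\K_\theta$ to $M^s(v,w)$ is $\Z$. The complex $\K_+$ is the direct image of the constant sheaf on $M_+$.
\end{lemm}

\begin{proof}
If a module $x$ is generated by $V_\infty$, then (\ref{xi}) forces $\xi=0$. Thus $d\mu_x$ is surjective. Near $(x,0)$, the function $f$ is then the pairing between the $r$ coordinates $\xi$ and the $r$ coordinates $\mu$, and $\phi_f\Z[2r]$ is canonically the constant sheaf on $\{\xi=\mu=0\}$. This applies to simple modules.

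Now let $(x,\xi)$ be critical and $+$-stable. By (\ref{xi}), the submodule of $x$ generated by $V_\infty$ is killed by $\xi$. It is thus a subrepresentation of $(x,\xi)$, and it equals $x$ by stability. So the critical locus in $\Mt_+$ is $M_+$, and the same description applies.
\end{proof}

\subsection{Crossing a wall}

Assume that $M^s(v,w)$ is not empty. Let $\theta_0$ be such that the vectors $0<u\leq v$ with $\theta_0(u)=0$ are all multiples of one vector $n$. Let $\theta^\pm$ be generic and close to $\theta_0$, with $\pm\theta^\pm(n)>0$. The morphisms $\pi^\pm:\Mt_{\theta^\pm}\to\Mt_{\theta_0}$ are projective. They are birational because simple representations exist.

\begin{lemm}\label{mur}
If $\kappa_v(n)\leq0$ then $\pi^-$ is $IH$-small. If $\kappa_v(n)\geq0$ then $\pi^+$ is $IH$-small.
\end{lemm}

\begin{proof}
We treat $\pi^-$, the other case being dual. A point of $\Mt_{\theta_0}$ is a sum of $s$ stable representations. One is framed, and the dimensions of the others are multiples of $n$. A point of the fiber has a filtration with these factors. Let $e_1,\dots,e_s$ be their dimension vectors, starting from the subobject. The first factor is the framed one, since $\theta^-(n)<0$.

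For a fixed order of the factors, such representations are given by block triangular matrices with fixed diagonal blocks. The group of block triangular base changes with scalar diagonal blocks acts on them, with one-dimensional stabilisers at stable points. The corresponding part of the fiber thus has dimension
$$k\leq-\sum_{i<j}\ct(e_j,e_i)-s+1.$$
For $2\leq i<j$ we have $\ct(e_j,e_i)=\ct(e_i,e_j)$, since the vectors are proportional. Moreover $\ct(e_1,e_j)-\ct(e_j,e_1)=\kappa_v(e_j)\leq0$. Set $D=1-\ct(\vh,\vh)=\dim\Mt_{\theta_0}$. We get
$$2k\leq-\sum_{i\neq j}\ct(e_i,e_j)-2s+2=D-\sum_i\big(1-\ct(e_i,e_i)\big)-(s-1).$$
The points of $\Mt_{\theta_0}$ with these dimension vectors form a set of dimension at most $\sum_i(1-\ct(e_i,e_i))$. For $s\geq2$, its codimension is therefore greater than $2k$.
\end{proof}

\begin{prop}\label{facteur}
Let $\theta$ be adapted and let $\eta$ be any generic form. Then $\K_\theta$ is a direct summand of $\K_\eta$, both over $\Z$ and as a complex of Hodge modules.
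\end{prop}

\begin{proof}
After a small perturbation of its ends, the segment from $\eta$ to $\theta$ crosses the hyperplanes $n^\perp$ one at a time. At each crossing we pass from a smooth variety $Y'$ to a smooth variety $Y$ over some $\Mt_{\theta_0}$. Since $\theta(n)\kappa_v(n)\geq0$, lemma \ref{mur} shows that $Y$ is $IH$-small over $\Mt_{\theta_0}$.

Let $F$ and $F'$ be the direct images on $\Mt_{\theta_0}$ of the constant sheaves of $Y$ and $Y'$. Pull-back and push-forward through a common resolution give maps $F\to F'\to F$, whose composition is the identity on a dense open set. The ring ${\rm End}(F)$ is the Borel--Moore homology of $Y\times_{\Mt_{\theta_0}}Y$ in degree $2\dim Y$. By smallness it is generated by the diagonal, so the composition is the identity. We conclude by pushing forward to $\Mt_0$ and applying $\phi_f$.
\end{proof}

Taking $\eta=+$, theorem \ref{nak} and the decomposition theorem give the following.

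\begin{coro}\label{pur}
Let $\theta$ be adapted. Then $\K_\theta$ is supported on $X$. Its stalks are free, vanish in odd degrees, and have Hodge type $(k,k)$ in degree $2k$. The complex $IC_X$ is a direct summand of $\K_\theta\otimes\Q$.
\end{coro}

\section{Computation of the stalks}\label{tiges}

\subsection{Reduction to a count}

Let $E$ denote the Hodge--Deligne polynomial, taken with compact supports for varieties, and set $q=E(\C)$. If $Y$ is a variety with a $\C^*$-action and a function $f$ of weight one, we define
$$e(Y)=E(f^{-1}(0))-E(f^{-1}(1)).$$
This is additive over invariant partitions. Since $\{f\neq0\}\simeq f^{-1}(1)\times\C^*$, it is multiplicative for products equipped with the sum of the functions. It vanishes on a vector space with a non-zero linear form.

\begin{lemm}\label{tige}
For generic $\theta$ and $y\in A_0$ we have $E((\K_\theta)_y)=q^{-r}e(g^{-1}(y))$. We also have $E(H^*_c(M_0,\K_\theta))=q^{-r}e(\Mt_\theta)$.
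\end{lemm}

\begin{proof}
Let $F=R\pi_{\theta*}\Q$ and $h=(p,f):\Mt_0\to A_0\times\C$, and let $t$ be the last coordinate. The base change morphism
$$\psi_tRh_*F\to Rp_*\psi_fF$$
is an isomorphism. Indeed, all the complexes involved are conic for actions which contract onto $A_0$. By the contraction lemma \cite[3.7.5]{KS}, both sides are the direct image on $A_0$ of the pull-back of $F$ to the infinite cyclic cover $f^{-1}(1)\times\C$ of $\{f\neq0\}$. In the same way, $(Rh_*F)|_{t=0}$ and $Rp_*(F|_{f=0})$ are both $F|_{A_0}$.

Hence $\phi_tRh_*F\simeq Rp_*\phi_fF$, and by duality $\phi_tRh_!F\simeq Rp_!\phi_fF$. The last complex is $\phi_fF$, whose support lies in $A_0$. Over $t\neq0$, the complex $Rh_!F$ is pulled back from $t=1$. So in the Grothendieck group of Hodge modules on $A_0$ we have
$$[\phi_fF]=[Rp_!(F|_{f=0})]-[Rp_!(F|_{f=1})].$$
Both formulas follow.
\end{proof}

Let $Y$ be a constructible set of representations of $\Qt$ of dimension $a$, invariant under base change and under $\C^*$. We set
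$$[Y]=q^{-\rho(a,a)}e(Y)/E(G_a).$$
Suppose that $Y$ is the set of representations which have a subrepresentation in $Y'$, of dimension $a'$, with quotient in $Y''$, of dimension $a''$. Suppose also that this subrepresentation is unique. Since $f$ is additive in extensions, counting block triangular matrices gives
\begin{equation}\label{ext}
[Y]=q^{-\ct(a'',a')-\rho(a',a'')-\rho(a'',a')}[Y'][Y'']=q^{-\chi(a'',a')}[Y'][Y''].
\end{equation}

\subsection{Compatibility with slices}

For generic $\theta$, write $E_\theta(v,w;y)=q^{-r}e(g^{-1}(y))$.

\begin{prop}\label{tranche}
If $y\in M^s(u,w)$, then $E_\theta(v,w;y)=E_\theta(v-u,m(u);0)$.
\end{prop}

\begin{proof}
For $\theta=+$ and all $v$, this follows from lemmas \ref{plus} and \ref{tige} and theorem \ref{nak}(ii). We now express $E_\theta$ in terms of $E_+$.

Use symbols $t^a$ with $t^at^b=q^{-\chi(b,a)}t^{a+b}$, and discard the terms beyond $\vh$. Let $S_\T$ and $S_\F$ be the generating series of the classes $[\,\cdot\,]$ of $\T_\theta$ and $\F_\theta$. By (\ref{ext}), the series of all unframed representations is $S_\T S_\F$. Let $S$ be the series of the framed representations on which the paths of $Q$ from $\infty$ to $\infty$ take the values given by $y$. Let $S_\theta=\sum_{v'}E_\theta(v',w;y)\,t^{\widehat{v'}}$ be the series of the stable ones.

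A framed representation has a unique filtration whose successive factors, starting from the subobject, are in $\T_\theta$, framed and $\theta$-stable, and in $\F_\theta$. The first factor is the largest unframed subrepresentation in $\T_\theta$, and the last is the largest unframed quotient in $\F_\theta$. Passing to the middle factor does not change the values of the paths from $\infty$ to $\infty$. Hence $S=S_\T S_\theta S_\F$. For $+$ this identity reads $S=S_+S_\T S_\F$, so that
$$S_\theta=S_\T^{-1}\,S_+\,S_\T .$$
The series $S_\T$ does not depend on $w$. By (\ref{euler}), the powers of $q$ in the product of $t^{\widehat{v'}}$ with unframed symbols depend on $(v',w)$ only through $m(v')$. This vector is unchanged when $(v',w)$ is replaced by $(v'-u,m(u))$. The case $\theta=+$ therefore implies the general case.
\end{proof}

\subsection{A closed formula}

Let $s(a)=[Y]$, where $Y$ is the set of all representations of $\Qt$ of dimension $a$, framed or not. Since $f$ is linear in $\xi$, we have $s(a)=E(\mu^{-1}(0))/E(G_a)$.

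This is an explicit rational function of $q$. Choose an orientation of $\Delta$. Let $b(a)$ be the sum of $a_za_{z'}$ over the arrows $z\to z'$ of $Q$ which go against the orientation or end at $\infty$. For fixed $\xi$, the function $f$ is bilinear in these arrows and the other arrows of $Q$. Up to base change, $\xi$ is a family $L=(L_i)_{i\in\Delta}$ of graded $\C[\xi]$-modules, that is, of multisegments. Summing over the finitely many such families of dimension $a$, we get
\begin{equation}\label{s}
s(a)=q^{b(a)-\rho(a,a)}\sum_L\frac{q^{h(L)}}{\prod_iE({\rm Aut}\,L_i)},
\end{equation}
where
$$h(L)=\sum_{i\to j}\dim{\rm Hom}_{\C[\xi]}(L_i,L_j)_{-1}+a_\infty\sum_pw_p\dim\ker\xi_p$$
and the subscript $-1$ denotes the maps of degree $-1$.

By (\ref{ext}), the classes of the semistable loci satisfy the Harder--Narasimhan recursion for the form $\chi$. Reineke's solution of this recursion \cite[section 5]{Re1} gives the following.

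\begin{prop}\label{hn}
For generic $\theta$, extended by $\theta(\vh)=0$, we have
$$q^{-r}e(\Mt_\theta)=\sum(-1)^{k-1}q^{-\sum_{i<j}\chi(a_j,a_i)}s(a_1)\cdots s(a_k).$$
The sum is over the sequences of non-zero dimension vectors such that $a_1+\cdots+a_k=\vh$ and $\theta(a_1+\cdots+a_i)<0$ for all $i<k$.
\end{prop}

\section{Characteristic cycles}

\subsection{A second stability condition}

So far we have used the form $\kappa_v$ attached to the open stratum. We now use the form $\kappa_0$ attached to the origin. In this subsection we assume that $v\neq0$ and that
\begin{equation}\label{hyp}
|\kappa_0(n)|+T(n)>0\quad\text{for all }0<n\leq v.
\end{equation}
We choose a generic form $\eta$ with $\eta(n)\kappa_0(n)\geq0$ for these $n$.

Embed $\Mt_0$ in a vector space $\A$ by the traces of the cycles of length at most $\ell$ which pass at most once through $\infty$, with $\ell$ large. A linear form $\lambda\in\A^*$ is then a linear combination of such cycles.

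\begin{lemm}\label{crit}
For general $\lambda\in\A^*$, the function $\lambda\pi_\eta$ has no critical point on $\Mt_\eta$.
\end{lemm}

\begin{proof}
For an unframed representation $V$ of $\Qt$, set
$$\In(V)=\bigoplus_{\infty\to z}V_z,\qquad\Out(V)=\bigoplus_{z\to\infty}V_z ,$$
the sums being over arrows. These functors are exact, and $\dim\Out(V)-\dim\In(V)=\kappa_0(\dim V)$. A framed representation is a triple $(V,\alpha,\beta)$ with $\alpha\in\In(V)$ and $\beta\in\Out(V)^*$. The cycles through $\infty$ contribute $\langle\beta,\Phi_V(\alpha)\rangle$ to $\lambda\pi_\eta$, where
$$\Phi_V:\In(V)\to\Out(V)$$
is a linear map, natural in $V$ and depending linearly on $\lambda$.

\emph{First step: for general $\lambda$, the map $\Phi_V$ is injective for all $V\in\F_\eta$ and surjective for all $V\in\T_\eta$.}

Suppose that $V\in\F_\eta$ and $\Phi_V(\alpha)=0$ with $\alpha\neq0$. Let $U$ be the subrepresentation generated by $\alpha$, and let $u$ be its dimension. Then $\Phi_U(\alpha)=0$ and $\eta(u)>0$, so that $\kappa_0(u)\geq0$.

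The pairs $(U,\alpha)$ such that $\alpha$ generates $U$ have a moduli space of dimension $\dim\In(U)-T(u)$. For a fixed pair, the map $\lambda\mapsto\Phi_U(\alpha)$ is onto $\Out(U)$. Indeed, its component along an arrow $z\to\infty$ is an arbitrary combination of the vectors given by the paths from $\infty$ to $z$. These vectors span $U_z$, and different arrows use different coefficients of $\lambda$. So the forms $\lambda$ for which some pair of dimension $u$ satisfies $\Phi_U(\alpha)=0$ form a constructible set of codimension at least
$$\dim\Out(U)-\dim\In(U)+T(u)=|\kappa_0(u)|+T(u)>0 .$$
There are finitely many $u$, and injectivity follows.

Surjectivity is dual. If $V\in\T_\eta$ and $\beta\Phi_V=0$ with $\beta\neq0$, divide $V$ by its largest subrepresentation killed by $\beta$. The dimension $n$ of the quotient satisfies $\kappa_0(n)\leq0$, and the same count gives codimension at least $-\kappa_0(n)+T(n)>0$.

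\emph{Second step.} Let $\lambda$ be as in the first step, and let $(V,\alpha,\beta)$ be a stable critical point. Differentiating with respect to $\beta$ and $\alpha$ gives $\Phi_V(\alpha)=0$ and $\beta\Phi_V=0$. Let $V'\in\T_\eta$ be the subrepresentation with $V/V'\in\F_\eta$.

Since $\Phi_{V/V'}$ is injective, $\alpha$ lies in $\In(V')$. Thus $V/V'$ is an unframed quotient of $(V,\alpha,\beta)$. Since $\Phi_{V'}$ is surjective, $\beta$ vanishes on $\Out(V')$. Thus $V'$ is an unframed subrepresentation of $(V,\alpha,\beta)$. Stability forces $V'=0$ and $V/V'=0$, which contradicts $v\neq0$.
\end{proof}

\begin{prop}\label{ss}
Under assumption (\ref{hyp}), the characteristic variety of $\K_\eta\otimes\Q$ does not contain the cotangent space at the origin.
\end{prop}

\begin{proof}
Let $F=R\pi_{\eta*}\Q$. By lemma \ref{crit} and the estimate for proper direct images \cite[5.4.4]{KS}, there is a closed algebraic cone $\Gamma\subsetneq\A^*$ such that $\SS(F)\subset\A\times\Gamma$.

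The function $f$ is the restriction of a linear form $t$ on $\A$. If $t=0$, then $\phi_fF=F$ and we are done. Otherwise write $\A=\C\times H$ with $H=\ker t$, and set
$$\Gamma_1=\{\zeta\in H^*\ /\ (1,\zeta)\in\Gamma\}.$$
This is a proper closed subset of $H^*$, because $\Gamma$ is a proper cone.

The complex $\phi_tF$ is the restriction of the microlocalisation $\mu_HF$ to the section $dt$, and $\SS(\mu_HF)$ lies in the normal cone of $\SS(F)$ along $T^*_H\A$ \cite[8.6.3 and 6.4.1]{KS}. This implies that any covector in $\SS(\phi_tF)$ is a limit of covectors $c_k\zeta_k$, with $c_k$ scalar, $\zeta_k\in\Gamma_1$ and $\zeta_k\to0$. It therefore lies in the tangent cone of $\Gamma_1$ at $0$. The dimension of this cone is smaller than $\dim H$, so $\SS(\phi_tF)$ cannot contain $T_0^*H$.
\end{proof}

\subsection{Proof of theorems \ref{A} and \ref{B}}

Both theorems are contained in the following statement.

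\begin{theo}\label{main}
Let $X=X(v,w)$ be non-resonant and let $\theta$ be adapted.

(i) For every field $\Bbbk$, the complex $\K_\theta\otimes\Bbbk$ is the intersection complex of $X$ with coefficients in $\Bbbk$. The dimensions of its stalks do not depend on $\Bbbk$.

(ii) The characteristic cycle of $IC_X$ is irreducible.

(iii) The polynomial $P(q)=\sum_k\dim\mathcal H^{2k}(IC_X)_0\,q^k$ is given by
\begin{equation}\label{formule}
q^dP(q^{-1})=\sum(-1)^{k-1}q^{-\sum_{i<j}\chi(a_j,a_i)}s(a_1)\cdots s(a_k),
\end{equation}
where the sum is that of proposition \ref{hn} and $s$ is given by (\ref{s}).

(iv) The morphism $M_\theta\to X$ is $IH$-small.
\end{theo}

\begin{proof}
We first prove (ii) and the equality $\K_\theta\otimes\Q=IC_X$, by induction on $\sum v_z$. The case $v=0$ is trivial. Let $v\neq0$, and write $\K_\theta\otimes\Q=IC_X\oplus\mathcal R$ by corollary \ref{pur}.

Let $y\neq0$ be a point of $X$. By lemma \ref{her}(i), the induction hypothesis applies to the slice at $y$. By lemma \ref{tige}, proposition \ref{tranche} and corollary \ref{pur}, the stalks of $\K_\theta$ and $IC_X$ at $y$ have the same Poincar\'e polynomial. Hence $\mathcal R$ is supported at the origin. The induction hypothesis also shows that the only possible extra component of $\SS(IC_X)$ is the cotangent space at the origin.

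By lemma \ref{her}(ii), assumption (\ref{hyp}) holds. Choose $\eta$ as in the previous subsection. By proposition \ref{facteur}, the complex $IC_X\oplus\mathcal R$ is a direct summand of $\K_\eta\otimes\Q$. By proposition \ref{ss}, its characteristic variety does not contain the cotangent space at the origin. Hence $\mathcal R=0$ and (ii) holds.

The stalks of $\K_\theta$ are free. So for any $\Bbbk$, the stalks of $\K_\theta\otimes\Bbbk$ have the same dimensions as those of $IC_X$. This complex is self-dual up to the shift by $d$, is constant on $M^s$, and satisfies the strict support conditions. This proves (i).

Since $X$ is a cone, the stalk of $IC_X$ at the origin is $IH^*(X)$. By Poincar\'e duality and corollary \ref{pur}, we get $E(H_c^*(X,IC_X))=q^dP(q^{-1})$. Now (iii) follows from lemma \ref{tige} and proposition \ref{hn}.

For (iv), use the Bia\l ynicki-Birula decomposition of $\Mt_\theta$ for the action of $\C^*$. All limits at $0$ exist, since $\pi_\theta$ is projective. The attracting set of a fixed component $Z$ is a bundle of affine spaces of some rank $r_Z$. On each of these affine spaces, $g$ is constant and $f$ is linear, because $f$ has weight one. Hence
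$$e(g^{-1}(y))=\sum_Zq^{r_Z}E(Z_y),$$
where $Z_y$ is the part of $Z\cap g^{-1}(y)$ over which this linear form vanishes. The fixed locus $\xi=0$ contributes $q^r$ times the polynomial $E$ of the fiber of $M_\theta$ over $y$. The leading terms of all the summands are positive and cannot cancel. This fiber is thus empty if $y\notin X$. Otherwise its dimension is at most the degree in $q$ of $E((IC_X)_y)$, which for $y\notin M^s$ is less than half the codimension of the stratum of $y$. Finally, every component of $M_\theta$ has dimension at least $d$, so $M_\theta$ is irreducible and birational to $X$.
\end{proof}

\section{Relative Mori theory and small resolutions}

A \emph{relative minimal model} of $X$ is a projective birational morphism $Y\to X$, where $Y$ is $\Q$-factorial and terminal and $K_Y$ is nef over $X$. In the next two subsections we assume that
\begin{equation}\label{grand}
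w_p>v_{p^+}+v_{p^-}\quad\text{whenever }v_{p^+}+v_{p^-}\neq0 .
\end{equation}
For Schubert varieties, this is the hypothesis of theorem \ref{C}.

\subsection{The relative minimal models}

For an integral form $\theta$, set $\mathcal L_\theta=\bigotimes_z(\det V_z)^{\theta_z}$. This line bundle is ample on $M_\theta$.

\begin{prop}\label{mori}
The relative minimal models of $X$ are the varieties $M_\theta$ with $\theta$ adapted.
\end{prop}

\begin{proof}
Let $R=\mu^{-1}(0)$ be the scheme of modules of dimension $\vh$. For fixed $B$, the equations $\mu_p=0$ involve disjoint sets of variables $(\alpha_p,\beta_p)$. The maps $\alpha_p$ of corank $k$ have codimension $k(w_p-v_{p^-}+k)$. For such a map, the solutions $\beta_p$ exceed their expected dimension by at most $kv_{p^+}$. By (\ref{grand}), the locus where some $\alpha_p$ is not surjective falls short of the expected dimension by at least $2$. The same holds for the locus where some $\beta_p$ is not injective.

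The complement $R^\circ$ of these loci consists of simple modules. It is open in a bundle of affine spaces over an open subset of the vector space of pairs $(B,\alpha)$. Hence $R$ is an irreducible normal complete intersection with trivial class group. For generic $\theta$, it follows that $M_\theta$ is locally factorial, that its class group is generated by the bundles $\det V_z$, and that $M^s$ has a complement of codimension at least $2$ in it.

The determinant of ${\rm Hom}(V_z,V_{z'})$ is $(\det V_{z'})^{v_z}\otimes(\det V_z)^{-v_{z'}}$. Applying this to the group, the arrows and the equations shows that the canonical bundle of $M_\theta$ is $\mathcal L_{\kappa_v}$.

Let $\theta$ be adapted. Then $\kappa_v$ lies in the closure of the chamber of $\theta$, so the canonical bundle is nef. The variety $M_\theta$ is isomorphic in codimension one to the smooth variety $M_+$. By the negativity lemma, its discrepancies are at least those of $M_+$. It is thus terminal, and it is a relative minimal model.

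Conversely, a relative minimal model $Y$ is isomorphic to these models in codimension one. Its ample cone is open, so it contains the class of some $\mathcal L_\eta$ with $\eta$ generic. For small $\varepsilon>0$, the form $\theta=\kappa_v+\varepsilon\eta$ is adapted, and its class is ample on both $Y$ and $M_\theta$. Hence $Y=M_\theta$.
\end{proof}

\subsection{Small resolutions}

\begin{prop}\label{lisse}
Let $\theta$ be generic. The variety $M_\theta$ is smooth if and only if there is no unframed module $N\neq0$ such that
$$N\in\T_\theta,\qquad N[2]\in\F_\theta,\qquad\dim N+\dim N[2]\leq v.$$
\end{prop}

\begin{proof}
Since $R$ is a complete intersection, a stable module $x$ is a singular point if and only if (\ref{xi}) has a solution $\xi\neq0$. Multiplying $\xi$ by $(-1)^a$ in degree $a$, we may replace anticommutation by commutation in (\ref{xi}).

Suppose that such a $\xi$ exists, and let $k$ be maximal with $\xi^k\neq0$. The module $N_0=V/\ker\xi^k$ is an unframed quotient of $x$, so it lies in $\T_\theta$. The module $N_0[2k]\simeq{\rm im}\,\xi^k$ is an unframed submodule, so it lies in $\F_\theta$. The longest Jordan blocks of $\xi$ show that $\sum_{j=0}^k\dim N_0[2j]\leq v$. Choose $j<k$ with $N_0[2j]\in\T_\theta$ and $N_0[2j+2]\notin\T_\theta$. The latter module has a non-zero quotient $N[2]\in\F_\theta$. Then $N$ is a quotient of $N_0[2j]$, and it has the required properties.

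Conversely, let $N$ be given. By adding simple modules, we find unframed modules $V'\in\T_\theta$ and $V''\in\F_\theta$ of total dimension $v$, with direct summands $N$ and $N[2]$ respectively. Let $V=V'\oplus V''$. Choose each $\beta_p$ injective on $V'_{p^+}$ and zero on $V''_{p^+}$. Choose each $\alpha_p$ with image $V''_{p^-}$ and such that $\alpha_p\beta_p=0$. This is possible by (\ref{grand}), and it defines a framed module $x$. Its unframed submodules lie in $V''$ and its unframed quotients are quotients of $V'$, so it is stable. The composition $V\to N\to N[2]\to V$ is a non-zero solution of (\ref{xi}).
\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
The first assertion follows from proposition \ref{mori} and theorem \ref{main}(iv). By the theorem of Totaro and Wi\'sniewski \cite{Tot}, every $IH$-small resolution is a relative minimal model. Hence the $IH$-small resolutions are the smooth $M_\theta$ with $\theta$ adapted. For the last assertion, let $N$ be the simple module at the vertex $(k,l)$. The hypothesis says that $\dim N+\dim N[2]\leq v$ and that $\kappa_v(\dim N)<0<\kappa_v(\dim N[2])$. By proposition \ref{lisse}, $M_\theta$ is then singular for every adapted $\theta$.
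\end{proof}

\subsection{An example}

\begin{exem}
Let $X$ be the variety of complexes $\C^a\to\C^h\to\C^b$ whose two maps have rank at most one, with $1\leq a\leq b<h$. Here $\Delta=A_1$ and $v=z_1+z_2$, where $z_2$ is two degrees above $z_1$. In increasing degree we have $w=(b,h,a)$, and $d=a+b+2h-3$. The form $T$ is positive definite, so $X$ is non-resonant.

We have $\kappa_v(z_1)=b-h+1$ and $\kappa_v(z_2)=h-a-1$. Thus any $\theta$ with $\theta(z_1)<0<\theta(z_1+z_2)$ is adapted. The sum (\ref{formule}) has six terms. After multiplication by $(q-1)^2$, it equals
$$q^{a+b}(q^{2h-1}+q^h-q^{h-1})-q^{2h-1+a}-q^{h+b}-q^{2h-1+b}+q^{2h-1}+q^{h-1+b}.$$
With $[k]=1+q+\cdots+q^{k-1}$, this gives
$$P(q)=[a]\,[b]+q^{h-1}[a].$$
This polynomial can also be obtained from \cite{FR}. For $2\leq a\leq b\leq h-2$, the variety $X$ has no $IH$-small resolution. The first term of $P$ comes from the fiber $\mathbb P^{a-1}\times\mathbb P^{b-1}$ of the singular minimal model. The second comes from the critical points with $\xi\neq0$.
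\end{exem}

\end{document}
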